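\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{lemmaagain}{Lemma~\ref{iso}}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\wt}{wt}

\title[Edges of 1-planar unit distance graphs]{Close bounds for the number of edges of 1-planar unit distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C10. Secondary 05C10}
\keywords{unit distance graph, 1-planar graph, matchstick graph}

\begin{document}
\maketitle

\begin{abstract}
A unit distance graph in the plane is 1-planar if each edge is crossed at most once.
Without crossings, the largest number of edges on $n$ vertices is $\lfloor 3n-\sqrt{12n-3}\rfloor$, by a theorem of Lavoll\'ee and Swanepoel.
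We show that allowing one crossing per edge raises this maximum by $\Theta(\sqrt n)$.
The new maximum lies between $3n-\sqrt{11n}-O(1)$ and $3n-(2.929\ldots-o(1))\sqrt n$, whereas the previous upper bound was $3n-\sqrt n/100$.
Our upper bound rests on an isoperimetric inequality that involves the circumradius.
\end{abstract}

\section{Introduction}
By a \emph{unit distance graph} we mean a graph drawn in the plane with unit segments as edges, no edge passing through a vertex.
It is a \emph{matchstick graph} if no two edges cross, and \emph{1-planar} if each edge crosses at most one other edge.
Let $u_0(n)$ and $u_1(n)$ be the largest numbers of edges on $n$ vertices in these two classes.
Harborth solved the first problem for points at mutual distance at least $1$ \cite{H74}, and conjectured that this restriction is not needed \cite{H94}.

\begin{theorem}[Lavoll\'ee and Swanepoel \cite{LS}]\label{thm:LS}
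$u_0(n)=\lfloor 3n-\sqrt{12n-3}\rfloor$.
\end{theorem}

Geh\'er and T\'oth \cite{GT} raised the question of how much is gained by allowing one crossing per edge, and proved that $u_1(n)\le 3n-\sqrt[4]{n}/15$.
\v{C}ervenkov\'a found the first examples with $u_1(n)>u_0(n)$.
She and Kratochv\'il \cite{CK} showed that this inequality holds for all $n\ge16135$, and that $u_1(n)-u_0(n)=\Omega(\sqrt[4]{n})$.
Geh\'er, P\'alv\"olgyi, Simon and T\'oth \cite{GPST} improved the upper bound to $3n-\sqrt n/100$.
With \emph{two} crossings per edge they constructed graphs with about $u_0(n)+0.58\sqrt n$ edges.
These are the strongest results known to us, and they leave the order of $u_1(n)-u_0(n)$ anywhere between $n^{1/4}$ and $n^{1/2}$.
We determine this order, and bring the two bounds on the coefficient of $\sqrt n$ close together.

\begin{theorem}\label{thm:lower}
For all $n\ge1$ we have $u_1(n)\ge\bigl\lfloor 3n-\sqrt{11n+121/4}-1/2\bigr\rfloor$.
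In particular, $u_1(n)>u_0(n)$ for all $n\ge165$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all $n\ge2$ we have $u_1(n)<3n-\sqrt{\pi\sqrt3\,n}+5/2$. As $n\to\infty$,
\[u_1(n)\le 3n-\sqrt{\pi(1+\sqrt3)\,n}+O\bigl(\sqrt n/\log n\bigr).\]
\end{theorem}

Here $\sqrt{11}=3.316\dots$, $\sqrt{\pi\sqrt3}=2.332\dots$ and $\sqrt{\pi(1+\sqrt3)}=2.929\dots$.
Thus, for all large $n$,
\[0.147\sqrt n<u_1(n)-u_0(n)<0.535\sqrt n.\]
We do not determine the exact coefficient, and we do not know whether $\sqrt{11}$ is optimal.

The upper bound follows the strategy of Lavoll\'ee and Swanepoel \cite{LS0,LS}.
They use Euler's formula to write $3n-3-e$ as the boundary length plus a cost for the non-triangular faces, and bound the area from below by counting equilateral triangles.
They then describe the parts of the graph that cost nothing, and pass to a sharper isoperimetric inequality suited to that description.
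In a matchstick graph these parts are pieces of the triangular lattice.
In our setting they also contain straight rows of crossings, which we call \emph{seams}.
A seam supplies vertices at almost no expense in area, and has to be paid for only at its ends.
The role of their variant of L'Huilier's inequality is taken by the following form of Bonnesen's inequality, in which $s$ will be the cost of the ends.

\begin{lemma}\label{iso}
If a compact convex set in the plane has area $A$, perimeter $P$ and circumradius $R$, then $4\pi(A+Rs)\le(P+s)^2$ for all $s\ge0$.
\end{lemma}

Several other ideas are borrowed.
Our form of Euler's formula is a case of the density formula of Kaufmann et al.\ \cite{KKK}.
Seams are related to the rhombus chains of \cite{GT}, and Claim~\ref{rare} is modelled on Moore's triod theorem \cite{Moore}.
Joining translated lattice pieces by parallel unit edges is a standard device, which to our knowledge also underlies the examples in \cite{CK}.

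\subsection{Proof outline}
Section~\ref{sec:proof} begins with the construction for Theorem~\ref{thm:lower}.
For the upper bound we give each crossing a non-negative cost, such that the perimeter and the costs add up to at most $3n-3-e$ (Claims~\ref{euler} and~\ref{perimeter}).
Counting triangles bounds $n$ in terms of the area and the number of so-called regular crossings (Claim~\ref{area}).
This already gives the first part of Theorem~\ref{thm:upper}.

Regular crossings line up in $O(\sqrt n)$ seams (Claims~\ref{gap} and~\ref{few}).
We would like each end of a long seam to cost $1/2$, but several seams can meet at a junction that costs less.
We describe these cheap junctions (Claims~\ref{two-arms} and~\ref{leaves}), and show that almost all of them contain pairs of seams leaving in roughly opposite directions (Claim~\ref{rare}).
Such a pair need only be charged once.
This bounds the number of regular crossings in terms of the cost and the circumradius (Claim~\ref{length}), and Lemma~\ref{iso} completes the proof.

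\subsection{Definitions}
If two edges of a 1-planar unit distance graph cross at $x$, they are the diagonals of a convex quadrilateral, the \emph{kite} of $x$.
We refer to the sides of this kite as the \emph{sides} of $x$.
They need not be edges of the graph.

\begin{lemma}\label{kite}
Every kite has the following properties.
\begin{enumerate}
\item[(a)] Two opposite sides have total length less than $2$, and two adjacent sides have total length less than $3$.
\item[(b)] If a side has length $1$, the angles at its endpoints lie strictly between $45\dg$ and $90\dg$, and the adjacent sides are shorter than $\sqrt2$.
\item[(c)] If both sides at a vertex $v$ have length at most $1$, the angle at $v$ is at least $60\dg$. The diagonal is then the only edge that leaves $v$ through the interior of this angle.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the triangle inequality, applied through the crossing $x$.
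Let $u,v,z$ be consecutive vertices of the kite, so that $|uz|=1$.
If $|uv|=1$, then $uv$ is the longest side of the triangle $uvx$.
Hence the isosceles triangle $uvz$ has an acute angle at $u$, which gives (b).
In (c), $uz$ is a longest side of the triangle $uvz$.
Moreover, an edge that leaves $v$ into this triangle must cross $uz$, and $uz$ is crossed only once.
\end{proof}

The \emph{cells} of a drawing are the components of its complement in the plane.
The unbounded one is the \emph{outer cell}.
All implied constants are absolute.

\section{Proof}\label{sec:proof}
\subsection{The construction}
Let $m\ge1$ and $k\ge2m$ be integers.
For $1\le i\le k$ and $0\le j<m$, put
\[v_{i,j}=\begin{cases}(i/2,\;j)&\text{if $i$ is odd,}\\ (i/2,\;j+\sqrt3/2)&\text{if $i$ is even.}\end{cases}\]
Join $v_{i,j}$ to $v_{i+1,j}$, $v_{i+2,j}$ and $v_{i,j+1}$ whenever these points are defined.
This gives $m$ horizontal strips of unit triangles, joined by vertical unit edges.
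The slanted edges are not crossed.
A horizontal edge can be crossed only at its midpoint, by a single vertical edge.
The interior of a vertical edge meets just one of the lines containing horizontal edges.
So the graph is 1-planar. It has $mk$ vertices and $3mk-3m-k$ edges.

Now add $m$ rows of a triangular lattice above the top row and $m$ rows below the bottom row, each one vertex shorter than the row it rests on.
A new row of $r\ge1$ vertices brings $3r-1$ edges and no crossings, and there are $\sum_{i=1}^m(k-2i)$ new vertices in all.
With $d=5m+k$, the resulting graph has
\[N=m(2k-m-1)=\tfrac1{11}\bigl((d-\tfrac12)^2-(d-\tfrac12-11m)^2\bigr)\]
vertices and at least $3N-d$ edges.

Given $n\ge1$, take $d=\lceil 1/2+\sqrt{11n+121/4}\rceil\ge7$.
Choose $m\ge1$ with $|d-\frac12-11m|\le\frac{11}2$, and put $k=d-5m$.
Then $k\ge\max\{2,6m-5\}\ge2m$ and $N\ge n$.
List the vertices strip by strip and then row by row, always from left to right.
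Each vertex has at most three earlier neighbours, so the first $n$ vertices span at least $3n-d$ edges.

Finally, $\sqrt{12n-3}-\sqrt{11n+121/4}$ is increasing and exceeds $3/2$ at $n=165$.
Together with Theorem~\ref{thm:LS}, this proves Theorem~\ref{thm:lower}.\qed

\subsection{Euler's formula and the cost of a crossing}
From now on, $G$ is a 1-planar unit distance graph with $n\ge2$ vertices and $e=u_1(n)$ edges, and
\[\delta=3n-3-e.\]
Theorem~\ref{thm:lower} gives $\delta=O(\sqrt n)$.
The graph $G$ is connected, for otherwise we could move a component to the right of all the others and attach it by a new edge.
Let $A$, $P$ and $R$ be the area, perimeter and circumradius of the convex hull of $G$.

Each cell has a single boundary walk.
Let $p$ and $r$ be the numbers of visits of this walk to vertices and to crossings.
No two crossings are consecutive on the walk, so $r\le p$.
Thus a bounded cell with $p\le2$ is either a triangle with $(p,r)=(2,1)$ or a quadrilateral with $(p,r)=(2,2)$.

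Each side of a crossing $x$ faces one of the four angles at $x$, and this angle lies in some cell.
We call the side \emph{closed} if that cell is a bounded cell of type $(2,1)$, \emph{linked} if it is a bounded cell of type $(2,2)$, and \emph{open} otherwise.
A closed side is an uncrossed edge of $G$.
A linked side is shared by the two crossings on its cell, and we say that there is a \emph{link} between them.
The cell has convex angles at both crossings, so the common side is an interior diagonal of the cell, and the two kites lie on opposite sides of it.

Let $\cl(x)$, $\li(x)$ and $\op(x)$ count the sides of the three kinds.
By Lemma~\ref{kite}(a), $\cl(x)\le2$.
Call $x$ \emph{regular} if $\cl(x)=2$, and \emph{irregular} otherwise.
The \emph{cost} of $x$ is
\[c(x)=1-\tfrac12\cl(x)+\tfrac12\op(x)=\tfrac12\li(x)+\op(x)-1.\]
Let $b$ be the value of $p$ for the outer cell, and let $F$ be the sum of $p-3$ over the bounded cells with $p\ge3$.

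\begin{claim}\label{euler}
$\delta=b+F+\sum_x c(x)$. In particular, there are at most $2\delta$ irregular crossings and at most $2\delta$ open sides.
\end{claim}
\begin{proof}
Let $X$ be the number of crossings.
By Euler's formula there are $e+X-n+2$ cells.
Summing over all cells, we have $\sum p=2e$ and $\sum r=4X$, so
\[\sum(p-3+r/2)=\delta-3-X.\]
Bounded cells of type $(2,1)$ contribute $-1/2$ each to this sum, and those of type $(2,2)$ contribute $0$.
The remaining cells contribute $b-3+F+\frac12\sum_x\op(x)$.
This proves the identity.
The rest follows because $c(x)\ge\op(x)/2$ always, and $c(x)\ge1/2$ if $x$ is irregular.
\end{proof}

Part of the cost has to be set aside for the perimeter.
Give an open side of length $\ell$ the \emph{weight} $2-\ell$ if $\ell>1$ and its cell is the outer cell, and weight $1$ otherwise.
All weights are positive.
Let $\wt(x)$ be the total weight of the open sides of $x$, and put
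\[c^*(x)=\tfrac12\li(x)+\wt(x)-1,\qquad s=\sum_x c^*(x).\]

\begin{claim}\label{perimeter}
$s\ge0$ and $P+s\le\delta$.
\end{claim}
\begin{proof}
If $\cl(x)=2$, then the other two sides are shorter than $1$ by Lemma~\ref{kite}(a), so $c^*(x)=c(x)\ge0$.
If $\cl(x)=1$, then every weight exceeds $1/2$ by Lemma~\ref{kite}(a),(b).
If $\cl(x)=0$, then at most two sides are longer than $1$, so at least two sides are linked or have weight $1$.
In each case $c^*(x)\ge0$.

Join consecutive vertices of $G$ on the outer boundary walk by segments.
Each of these $b$ segments is an edge or an open side, so their total length is at most $b+\sum_x(c(x)-c^*(x))$.
They form a closed curve through all extreme points of the convex hull, so this length is at least $P$.
Now apply Claim~\ref{euler}.
\end{proof}

\subsection{A first isoperimetric bound}
The two closed sides of a regular crossing are adjacent.
We call them its \emph{legs}, and their common endpoint its \emph{apex}.
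The vertex opposite the apex is the \emph{tip}, and the diagonal not containing the apex is the \emph{base}.
The legs and the base bound a unit equilateral triangle, which consists of two cells.
Let $X_0$ be the number of regular crossings.

\begin{claim}\label{area}
$\frac12X_0\le\frac2{\sqrt3}A$ and $n\le\frac2{\sqrt3}A+\frac12X_0+2\delta+1$.
\end{claim}
\begin{proof}
Let $f_3$ be the number of bounded cells of type $(3,0)$.
These cells and the triangles of the regular crossings do not overlap, so $f_3+X_0\le\frac4{\sqrt3}A$.
Every other bounded cell with $p\ge3$ satisfies $p\le4(p-3)+3r$.
Therefore
\[6n-6-2\delta=2e=\sum p\le b+3f_3+4F+\sum_x\bigl(2\cl(x)+\li(x)+3\op(x)\bigr).\]
The term for $x$ equals $4+\cl(x)+2\op(x)$.
This is $6+4c(x)$ if $x$ is regular, and at most $10c(x)$ otherwise.
By Claim~\ref{euler} the right-hand side is at most $3f_3+6X_0+10\delta$.
Hence $n\le\frac12(f_3+X_0)+\frac12X_0+2\delta+1$.
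\end{proof}

The classical isoperimetric inequality and Claim~\ref{perimeter} give $4\pi A\le\delta^2$.
With $\kappa=\pi\sqrt3$, Claim~\ref{area} then yields $n\le\delta^2/\kappa+2\delta+1$, so $(\delta+\kappa)^2>\kappa n$.
Since $\kappa-3<5/2$, the first part of Theorem~\ref{thm:upper} follows.
For the second part we assume that $n$ is large.

\subsection{Seams}
Consider a regular kite with apex $a$, base $uu'$ and tip $v$, and let $\theta=\angle uav\in(0\dg,60\dg)$.
The points $u,v,u'$ lie on the unit circle about $a$.
Hence $|uv|=2\sin(\theta/2)<1$, $\angle vuu'=30\dg-\theta/2$ and $\angle vu'u=\theta/2$.
The angles of the kite at $u$, $v$ and $u'$ are $90\dg-\theta/2$, $150\dg$ and $60\dg+\theta/2$.

Suppose that a second regular crossing is linked to this one along $uv$.
Its apex is the other point at distance $1$ from $u$ and $v$, and its kite is determined once we know its tip.
If its tip is $v$, the two kites are mirror images.
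If its tip is $u$, they are exchanged by the half-turn about the midpoint of $uv$, and we call the link \emph{straight}.

A \emph{seam} is a component of the graph formed by the regular crossings and the straight links.
The half-turns about the midpoints of $uv$ and $vu'$ compose to the translation by $u'-u$.
So a seam is a path $x_1,\dots,x_j$ in which $x_{i+2}-x_i$ is a constant unit vector parallel to the bases.
It has two \emph{ends}, namely the two sides that are neither closed nor used by a straight link.
If $uv$ is an end, we call $v$ its \emph{tip} and $u'-u$ its \emph{direction}.
The direction points from the end into the seam.

\begin{claim}\label{gap}
Let $uv$ be an end, with tip $v$ and direction $w$, of a seam with at least two crossings, and let $|uv|=2\sin(\theta/2)$.
Suppose that $uv$ is linked to a crossing $x$.
Let $vz$ be the other side of $x$ at $v$, and put $\rho=150\dg-\theta/2-\angle uvz$.
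\begin{enumerate}
\item[(a)] The direction $w$ is obtained by turning $v-u$ through $30\dg-\theta/2$ away from the kite of $x$. It is also obtained by turning $z-v$ through $\rho+60\dg$ away from that kite.
\item[(b)] $\rho-60\dg$ has the same sign as $|vz|-1$, and $\rho>0$.
\item[(c)] If $|vz|<1$ and $vz$ is linked to a crossing $x'$, then the other side of $x'$ at $v$ is longer than $1$.
\item[(d)] The crossing $x$ is irregular.
\end{enumerate}
\end{claim}
\begin{proof}
Rotate a ray about $v$, starting at $vu$ and passing through the first two kites of the seam.
After $150\dg+\theta/2$ it contains the base of the second kite and has direction $w$.
After $210\dg+\theta/2$ it contains a leg $g$ of that kite.
It reaches $vz$ after a further angle of $\rho$.
This gives (a).

Put $\ell=|uv|<1$ and $t=|vz|$.
Since $|uz|=1$, we have
\[\cos\angle uvz=\frac t{2\ell}-\frac{1-\ell^2}{2\ell t}.\]
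This is increasing in $t$ and equals $\sin(\theta/2)$ at $t=1$, which proves the first assertion of (b).
If $\rho\le0$, then $t<1$, and the uncrossed edge $g$ either passes through $z$ or enters the angle $uvz$.
The first is forbidden, and the second contradicts Lemma~\ref{kite}(c).

In (c) we have $0<\rho<60\dg$.
If the other side of $x'$ at $v$ had length at most $1$, then the angle of its kite at $v$ would be at least $60\dg$.
The edge $g$ would enter this angle, again contradicting Lemma~\ref{kite}(c).

Finally, the link at an end is not straight.
If $x$ were regular, its tip would be $v$, and then $\rho=-\theta/2<0$.
\end{proof}

\begin{claim}\label{few}
There are $O(\sqrt n)$ seams.
\end{claim}
\begin{proof}
By Claim~\ref{euler} it is enough to show that each seam has an end that is open or linked to an irregular crossing.
For seams with at least two crossings this follows from Claim~\ref{gap}(d).
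Otherwise there is a regular crossing, with tip $v$ say, that is linked to its mirror images on both sides.
The diagonals of these two images at $v$ form an angle of $60\dg$.
A regular kite extends more than $60\dg$ on either side of the diagonal at its tip.
So one of these diagonals enters the angle of the other kite, contradicting Lemma~\ref{kite}(c).
\end{proof}

Let $S(K)$ be the total number of crossings on seams with fewer than $K$ crossings.
If $S(K)/K$ is summed over all powers $K$ of $2$, each seam contributes at most $2$.
By Claim~\ref{few} we can therefore fix $K$ with
\begin{equation}\label{K}
n^{1/3}\le K\le n^{2/5}\qquad\text{and}\qquad S(K)=O(K\sqrt n/\log n).
\end{equation}
A seam is \emph{long} if it has at least $K$ crossings.

\subsection{Junctions}
Draw each link inside its cell, as two segments joining its crossings to the midpoint of their common side.
The crossings and links then form a plane multigraph, in which each seam stays within bounded distance of a line segment.
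Delete the crossings of the long seams, and call the remaining components \emph{junctions}.
By Claim~\ref{gap}(d), an end of a long seam is either open or linked to an irregular crossing of some junction.
In the latter case we call it an \emph{arm} of that crossing and of that junction.

The sum of $c^*$ over a long seam is half the number of its open ends.
If a junction $J$ has $k$ arms, $n_J$ crossings and $e_J$ internal links, then
\begin{equation}\label{budget}
\sum_{x\in J}c^*(x)=\frac k2+e_J-n_J+\sum_{x\in J}\wt(x)\ge\frac k2-1.
\end{equation}
Call $J$ \emph{cheap} if this sum is less than $k/2$.
A cheap junction is a tree whose open sides have total weight less than $1$.
So each of its open sides belongs to the outer cell and is longer than $1$, and by Lemma~\ref{kite}(a) none of its crossings has two open sides.
Its regular crossings have neither open sides nor arms, so they have degree $2$ in $J$.

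\begin{claim}\label{two-arms}
In a cheap junction $J$, some crossing has two arms and no crossing has three.
The directions of two arms of the same crossing are more than $30\dg$ apart.
\end{claim}
\begin{proof}
Suppose that no crossing has two arms.
An irregular crossing then has at most one closed side, one open side and one arm.
Hence $J$ is not a single crossing, and each leaf of $J$ has one side of each of these three kinds.
By Lemma~\ref{kite}(a),(b), the open side of a leaf has weight more than $2-\sqrt2$.
Two leaves give a total weight greater than $1$, a contradiction.

No side of a regular kite is longer than $1$.
So by Claim~\ref{gap}(c), if two arms are adjacent sides of a kite, their common vertex is the tip of neither.
Among any three sides of a kite, one is adjacent to both others, so there cannot be three arms.

Let $uv$ and $u'v'$ be two arms of one crossing, with tips $v,v'$ and directions $w,w'$.
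Let $\theta,\rho$ and $\theta',\rho'$ be their angles from Claim~\ref{gap}.
We use Claim~\ref{gap}(a) in each of three cases.

\emph{Case 1: the arms are adjacent.}
Then $u=u'$. Let $y$ be the fourth vertex of the kite.
One of the two angles between $w$ and $w'$ is
\begin{equation}\label{adjacent}
\omega=\angle vuv'+60\dg-\tfrac12(\theta+\theta')=\rho+\rho'+120\dg-\angle vyv'.
\end{equation}
The first expression and Lemma~\ref{kite}(c) give $60\dg<\omega<240\dg$.

\emph{Case 2: the arms are opposite and $vv'$ is a side.}
Suppose that $|vv'|<1$.
Then this side is neither closed nor open, so it is linked to some crossing.
By Claim~\ref{gap}(c), that crossing has two opposite sides longer than $1$, contrary to Lemma~\ref{kite}(a).
Hence $|vv'|\ge1$ and $60\dg\le\rho,\rho'<150\dg$.
One of the angles between $w$ and $w'$ is $\rho+\rho'-60\dg$, which lies in $[60\dg,240\dg)$.

\emph{Case 3: the arms are opposite and $vv'$ is a diagonal.}
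The two angles between $w$ and $w'$ are
\begin{equation}\label{diagonal}
\rho+30\dg+\tfrac12\theta'+(180\dg-\angle vu'v')\quad\text{and}\quad
\rho'+30\dg+\tfrac12\theta+(180\dg-\angle v'uv).
\end{equation}
They add up to $360\dg$, and both exceed $30\dg$.
\end{proof}

Call a crossing with two arms \emph{balanced} if their directions satisfy $|w+w'|\le1$, that is, if they are at least $120\dg$ apart.
Call it a \emph{fork} if it is as in Case~2 and $vv'$ is closed.
For a fork we have $\rho=\rho'=60\dg$, so the two seams diverge at an angle of $60\dg$ on the far side of $vv'$.

\begin{claim}\label{leaves}
A cheap junction without open sides has at least two leaves, and each leaf is balanced or a fork.
\end{claim}
\begin{proof}
An irregular crossing has at most one closed side and at most two arms.
So the junction $J$ is not a single crossing, and each leaf has one closed side, two arms and one link inside $J$.
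We keep the notation of the previous proof.

In Case~2 the leaf is a fork, since the side opposite a closed side is shorter than $1$.

In Case~3 we may assume that $vu'$ is closed.
Then $\rho=60\dg$ and $\angle vu'v'=90\dg-\theta'/2$.
The first angle in \eqref{diagonal} is $180\dg+\theta'$, so the leaf is balanced.

In Case~1 we may assume that $vy$ is closed and $v'y$ is linked.
Then $\rho=60\dg$, and $\angle vyv'<90\dg$ by Lemma~\ref{kite}(b).
So \eqref{adjacent} gives $\omega>90\dg+\rho'$.
Starting at $v'y$, turn about $v'$ away from the kite of the leaf, and keep passing from kite to kite across linked sides.
We meet only crossings of $J$ and possibly the first one or two crossings of a long seam, so we meet no open side.
Since there is an uncrossed edge at $v'$, we arrive at a closed side.
This side is the first uncrossed edge that we meet, and by Lemma~\ref{kite}(b) we have turned through more than $45\dg$.
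The leg found in the proof of Claim~\ref{gap} is an uncrossed edge at angle $\rho'$ from $v'y$.
Hence $\rho'>45\dg$, so $135\dg<\omega<240\dg$ and the leaf is balanced.
\end{proof}

\begin{claim}\label{rare}
All but $O(\sqrt n/\log n)$ cheap junctions contain two balanced crossings.
\end{claim}
\begin{proof}
By \eqref{K} and Claim~\ref{euler}, the junctions contain $O(K\sqrt n/\log n)$ crossings in total.
We may therefore disregard those with more than $K/1000$ crossings.
Let $J$ be one of the remaining cheap junctions, and suppose that it does not contain two balanced crossings.
Its diameter is at most $K/500+O(1)$.
We first show that $J$ has
\begin{enumerate}
\item[(i)] three arms whose directions are pairwise at least $30\dg$ apart, or
\item[(ii)] two such arms, and an open side on the outer cell.
\end{enumerate}
If $J$ has an open side, then (ii) holds by Claim~\ref{two-arms}.
Otherwise Claim~\ref{leaves} provides a fork and a second leaf.
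The directions less than $30\dg$ away from an arm of the fork lie in an open arc of $120\dg$.
So (i) holds if the second leaf is balanced.

Suppose that the second leaf is also a fork.
Let $B$ be the disc of radius $K/4$ about a crossing of $J$.
Follow the two seams from one of the forks until they first reach the boundary of $B$.
The resulting curve cuts $B$ into a narrow and a wide part.
Up to bounded distance, the narrow part is a wedge of $60\dg$ with its vertex at the fork.
It contains the closed side, so the remaining link of the fork leads into the wide part.
The rest of $J$ and the curve of the other fork therefore lie in the wide part.
The same holds with the two forks interchanged, so the two narrow parts are disjoint.
If their bisectors were less than $30\dg$ apart, both would contain the point at distance $K/5$ from the centre of $B$ in the direction halfway between the bisectors.
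So the bisectors are at least $30\dg$ apart, and (i) holds again.

It remains to count the junctions satisfying (i) or (ii).
Since $R\le P\le\delta$, we can cover the drawing by $O(n/K^2)$ squares of side $K/1000$.
The outer boundary walk has length at most $2b\le2\delta$, so we can cut it into $O(\sqrt n/K)$ pieces of length at most $K/1000$.
In case (i), classify $J$ by a square that it meets.
In case (ii), classify it by a piece that passes through the angle facing its open side.
In both cases, also record the directions $w_i$ of the chosen arms, rounded to whole degrees.
There are $O(n^{1/3})$ classes.

Suppose that some class contains three junctions.
They all lie within distance $K/100$ of a point $o$ of its square or piece.
Let $D_i$ be the disc of radius $K/40$ centred at $o+\frac K4w_i$.
These discs are disjoint from each other and from the three junctions.
A long seam has length at least $K/2-O(1)$.
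So the seam leaving any of the three junctions in the $i$th direction reaches $D_i$ and misses the other discs, and all these seams are distinct.
We follow each of them until it first meets its disc.
In case (i), the three junctions are now joined to $D_1,D_2,D_3$ by disjoint paths.
In case (ii), we replace $D_3$ by a thin strip of the outer cell running along the piece.
Either way we obtain a plane drawing of a graph with a $K_{3,3}$ minor, which is impossible.
Each class thus contains at most two junctions.
\end{proof}

\begin{claim}\label{length}
$\frac12X_0\le2Rs+O(n/\log n)$.
\end{claim}
\begin{proof}
Let $E$ be the number of ends of long seams, and let $M$ be the number of cheap junctions that contain two balanced crossings.
By \eqref{budget} and Claim~\ref{rare},
\[s\ge\tfrac12E-M-O(\sqrt n/\log n).\]

Take the circumcentre of the convex hull as the origin.
To an end with direction $w$ that belongs to the crossing $x$ of a long seam, assign the number $-\langle x,w\rangle\le R$.
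If the seam has $j$ crossings, the numbers at its two ends add up to $j/2+O(1)$.
The numbers at the two arms of a balanced crossing add up to at most $R|w+w'|+O(1)\le R+O(1)$.
Since $E=O(\sqrt n)$ by Claim~\ref{few}, summing over all ends gives
\[\tfrac12\bigl(X_0-S(K)\bigr)\le R(E-2M)+O(\sqrt n)\le2Rs+O(n/\log n).\]
Finally, $S(K)=O(n^{9/10})$ by \eqref{K}.
\end{proof}

\subsection{An isoperimetric inequality with the circumradius}
Claim~\ref{length} shows that the seams act like an extra area proportional to $Rs$.
Lemma~\ref{iso} converts this extra area into extra perimeter.

\begin{lemmaagain}
If a compact convex set in the plane has area $A$, perimeter $P$ and circumradius $R$, then $4\pi(A+Rs)\le(P+s)^2$ for all $s\ge0$.
\end{lemmaagain}
\begin{proof}
Bonnesen's inequality states that $A+\pi r^2\le rP$ for every $r$ between the inradius and the circumradius; see \cite{Osserman}.
Taking $r=R$, we obtain
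\[4\pi(A+Rs)\le4\pi R(P+s)-4\pi^2R^2=(P+s)^2-(P+s-2\pi R)^2.\qedhere\]
\end{proof}

\subsection{Completing the proof}
Put $\lambda=\sqrt3-1$.
We combine the bound on $X_0$ from Claim~\ref{area}, with weight $1-\lambda$, and the bound from Claim~\ref{length}, with weight $\lambda$.
Since $\frac2{\sqrt3}(2-\lambda)=2\lambda$, the second inequality of Claim~\ref{area} becomes
\[n\le2\lambda(A+Rs)+O(n/\log n).\]
By Lemma~\ref{iso} and Claim~\ref{perimeter} we have $4\pi(A+Rs)\le\delta^2$.
Therefore
\[n\le\frac{\delta^2}{\pi(1+\sqrt3)}+O(n/\log n),\]
so $\delta\ge\sqrt{\pi(1+\sqrt3)\,n}-O(\sqrt n/\log n)$.
As $u_1(n)=3n-3-\delta$, this proves Theorem~\ref{thm:upper}.\qed

\end{document}
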